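\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\Cl}{\mathfrak{M}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\maxangle}{\angle_{\max}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\KL}{KL}

\title{Minimax Rates for Local Geometric Structure on Manifolds\\ under Tubular Noise}
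\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ points drawn nearly uniformly from the tube of unknown radius $\sigma$ around a $d$-dimensional $C^k$ submanifold of $\RR^D$. The task is to project a query point onto the manifold and to estimate the tangent space there. Aizenbud and Sober obtained the rates $n^{-k/(2k+d)}$ and $n^{-(k-1)/(2k+d)}$ when the reach exceeds $C\sigma\sqrt{D\log D}$. We show that, for $\sigma$ up to any fixed fraction of the reach, the minimax rate for locating the manifold is
\[
\eps= n^{-\frac kd}+\min\Big\{\Big(\frac{\sigma\sqrt{D-d}}{n}\Big)^{\frac{k}{k+d}},\ \Big(\frac{\sigma^2}{n}\Big)^{\frac{k}{2k+d}}\Big\},
\]
and the minimax rate for the tangent is $\eps^{1-1/k}$. The upper and lower bounds agree up to constants independent of $n$, $\sigma$ and $D$. For fixed $D$ and $\sigma$ the rates are $n^{-k/(k+d)}$ for the manifold and $n^{-(k-1)/(k+d)}$ for the tangent and the projection. We also determine the dependence on the confidence level, and the minimax rate in Hausdorff distance.
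\end{abstract}

\section{Introduction}
Many methods of data analysis treat a point cloud as a noisy image of a smooth manifold. Before any geometry can be done with such a model, one needs a way to move a point onto the manifold and to find the tangent directions at the result. This paper determines how accurately this can be done when the noise fills a tube around the manifold.

For clean samples the answer is known. A $d$-dimensional $C^k$ manifold can be recovered at the rate $n^{-k/d}$, up to logarithms, by local polynomials \cite{AL}; see \cite{SL} for a moving least-squares construction. Noise of fixed size changes the problem. For $k=2$ and noise uniform on normal discs of radius $\sigma$, Genovese et al.\ \cite{GPVW} found the Hausdorff rate $n^{-2/(2+d)}$ up to a logarithm, and Kim and Zhou \cite{KZ} sharpened the lower bound. Genovese et al.\ asked for a tractable optimal estimator, and for one that does not need to know $\sigma$. For general $k$ and centred orthogonal noise, Aamari and Levrard \cite{AL} proved the lower bound $n^{-k/d}+(\sigma/n)^{k/(k+d)}$. Their estimator attains it, up to logarithms, when $\sigma\lesssim n^{-k/d}$. Puchkin and Spokoiny \cite{PS} allow larger and non-orthogonal noise for $k=2$. Their bound contains the term $(D\sigma^2\log n/n)^{2/(4+d)}$ and requires $\sigma\to0$. Gaussian noise leads to a different theory; see for instance \cite{FILN,LY}.

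Aizenbud and Sober \cite{AS} treat every $k$ at a fixed noise level. Their samples are uniform on the $\sigma$-tube around a manifold $\MM\subset\RR^D$ of reach $\tau$, and they assume $\tau/\sigma>C\sqrt{D\log D}$. Given a point $r$ of the tube, their iterated least-squares algorithm returns a point within $O(n^{-k/(2k+d)})$ of $\MM$. It estimates the projection of $r$, and the tangent there, at the rate $n^{-(k-1)/(2k+d)}$ up to a $\log\log$ factor. This guarantee has since been applied to graph Laplacians \cite{AA}. The exponents are those of nonparametric regression \cite{Stone}. Aizenbud and Sober point out the discrepancy with \cite{GPVW} and suggest that the true rate may be $n^{-k/(k+d)}$.

We prove that it is, and we account for the discrepancy. Theorems \ref{thm:main} and \ref{thm:lower} give the minimax rate as a function of $n$, $\sigma$, $D$ and the confidence level. With $m=D-d$, the exponent $k/(k+d)$ takes over once $n$ exceeds $m^{1+d/(2k)}\sigma^{-d/k}$. Below this threshold the noise term has the regression exponent $k/(2k+d)$, which is therefore the best that holds uniformly in $D$. The condition $\tau/\sigma>C\sqrt{D\log D}$ is replaced by $\sigma\le(1-\eta)\tau$ for any fixed $\eta>0$. The sampling density need only be comparable to the uniform one, and $\sigma$ need not be known.

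Several ingredients come from earlier work. Extreme residuals are known to beat averages when the error density has a jump \cite{KT,HVK,MR}, and the boundary of the tube is exploited in \cite{GPVW,GPVWfil}. Alternating between projection and refitting goes back to principal curves \cite{HS}. A coarse frame followed by iterative refinement is the scheme of \cite{AS,PS}. Our loss, the mean of the largest squared residuals, is that of \cite{RU,TD}. The main new point is that averaging about $m$ residuals is optimal in all regimes at once, and that the errors of the projection step can be controlled without any loss in $D$.

Section \ref{sec:setting} describes the model and the estimators. The results are stated in Section \ref{sec:results} and proved in Section \ref{sec:proofs}. Section \ref{sec:global} applies them to the estimation of the entire manifold. The supporting lemmas are in the appendices.

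\section{Problem Setting and Algorithm Description}\label{sec:setting}
\begin{definition}[Reach \cite{Fed}]
The reach of a closed set $\MM\subset\RR^D$ is the supremum of the $\tau$ such that every $y$ with $\dist(y,\MM)<\tau$ has a unique nearest point $\Proj_\MM(y)$ in $\MM$.
\end{definition}
We take a lower bound on the reach as the unit of length. We write $T_p=T_p\MM$ and $N_p$ for the tangent and normal spaces, $P_H$ for the orthogonal projection onto a subspace $H$, and $B_H(x,h)$ for a closed ball in $H$. The largest principal angle is $\maxangle$. Differentials $\DD^j$ are measured in operator norm.

\subsection{Summary of manifold and sampling assumptions}
Fix integers $d\ge1$, $k\ge2$, numbers $L,V,b\ge1$, and $\eta\in(0,1/2]$. Let $\Cl$ be the class of compact $d$-dimensional $C^k$ submanifolds $\MM\subset\RR^D$ without boundary, of reach at least $1$ and volume at most $V$, with the following property. For each $p\in\MM$ there is $\phi_p:B_{T_p}(0,1/L)\to N_p$, with $\|\DD^j\phi_p\|\le L$ for $2\le j\le k$, whose graph $\{p+u+\phi_p(u)\}$ lies in $\MM$ and contains $\MM\cap B(p,1/L)$. After rescaling, every compact $C^k$ submanifold without boundary belongs to such a class. We assume:
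\begin{enumerate}
\item $\MM\in\Cl$.
\item $0<\sigma\le1-\eta$.
\item $r_1,\dots,r_n$ are i.i.d.\ on $\MM_\sigma=\{y:\dist(y,\MM)<\sigma\}$, with a density between $b^{-1}$ and $b$ times the uniform one.
\item The query point $r$ is fixed, and $\varrho:=\dist(r,\MM)\le1-\eta$.
\end{enumerate}
The model of \cite{AS} has $b=1$, and that of \cite{GPVW} is covered by a suitable $b$. Put
\[
\bp=\Proj_\MM(r),\qquad m=D-d\ge1,\qquad s=\sigma/\sqrt m .
\]
The number $s$ is the typical size of the noise in one fixed direction. Unless we say otherwise, $C$ and $c$ denote positive constants that depend only on $d,k,L,V,b,\eta$. \emph{They do not depend on $n$, $D$, $\sigma$ or the confidence level.}

\subsection{Algorithm Description}
Half of the sample is used in each of two steps. The tuning constants $\zeta,A,K,h_0$ are fixed in the proofs. Ties are broken by a fixed measurable rule.

\subsubsection{Step 1 - The initial coordinate system}
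\begin{algorithm}[H]
\caption{A coarse frame and a coarse noise level}\label{alg:1}
\begin{algorithmic}[1]
\State Among the first $n_1=\lfloor n/2\rfloor$ samples, keep the $N=\lceil\zeta n_1\rceil$ nearest to $r$.
\State Let $q$ be their mean and $H$ the span of their first $d$ principal directions.
\State Let $\hat\sigma_0$ be their root mean square distance from $q$.
\State \Return $(q,H,\hat\sigma_0)$.
\end{algorithmic}
\end{algorithm}

\subsubsection{Step 2 - The iterated fit}
The frame $(q,H)$ now stays fixed. By a \emph{polynomial} we mean a polynomial map $\pi:H\to H^\perp$ of degree at most $k-1$. It defines the patch $\psi_\pi(u)=q+u+\pi(u)$. For a bandwidth $h$, a resolution $\beta$, a confidence parameter $t$ and a noise bound $\bar\sigma$, let
\[
\nn(h,\beta,t,\bar\sigma)=h^{-d}\Big[t+(m+t)\min\Big\{\frac{\bar s}{\beta},\frac{\bar s^2}{\beta^2}\Big\}\Big],\qquad \bar s=\bar\sigma/\sqrt m .
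\]
The following routine, in which $t$ is an integer, halves the error of a patch above $B=B_H(x,h)$. It returns its input if no sample is retained or the minimum in line 4 is not attained.

\begin{algorithm}[H]
\caption{$\textsc{Refit}(\pi,\bar\sigma;x,h,\beta,t)$}\label{alg:refit}
\begin{algorithmic}[1]
\State Take $n'=\lceil A\,\nn(h,\beta,t,\bar\sigma)\rceil$ unused samples.
\State Give each of them a \emph{label} $u_i$, a minimizer of $|r_i-\psi_\pi(u)|$ over $u\in B$.
\State \emph{Retain} $r_i$ if $u_i$ is interior to $B$ and $|r_i-\psi_\pi(u_i)|\le1-\eta/2$. Let $N$ be the number retained.
\State Find a polynomial $\pi'$ that minimizes the mean of the $\min\{N,m+t\}$ largest values of $|r_i-\psi_{\pi'}(u_i)|^2$ among the retained samples.
\State \Return $\pi'$ and $\bar\sigma'=2K\beta+\max_{i\text{ retained}}|r_i-\psi_{\pi'}(u_i)|$.
\end{algorithmic}
\end{algorithm}

Line 4 is least squares when $N\le m+t$, and is close to a Chebyshev fit when $N$ is much larger. We run the routine along the scales
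\[
\beta_i=\vartheta^ih_0^2,\qquad h_i=\min\{h_0,\beta_i^{1/k}\},\qquad \vartheta=1-\eta/16,
\]
and move the centre $x$ towards the projection of $r$ by gradient steps.

\begin{algorithm}[H]
\caption{Estimating the projection and the tangent, with confidence parameter $t$}\label{alg:2}
\begin{algorithmic}[1]
\State $x_1=0$.
\For{rounds $j=1,2,\dots$, until a call asks for more samples than remain}
\State $(\pi,\bar\sigma)\gets(0,\hat\sigma_0+h_0^2)$.
\For{levels $i=1,\dots,j$}
\State $t'\gets\lceil t+\log_+(n/\nn(h_i,\beta_i,t,\bar\sigma))\rceil$.
\State $(\pi,\bar\sigma)\gets\textsc{Refit}(\pi,\bar\sigma;x_j,h_i,\beta_i,t')$.
\EndFor
\State $\hat p\gets\psi_\pi(x_j)$ and $\widehat T\gets\Ima\DD\psi_\pi(x_j)$.
\State $x_{j+1}\gets$ the point of $B_H(0,h_0)$ nearest to $x_j+\frac12\DD\psi_\pi(x_j)^T(r-\hat p)$.
\EndFor
\State \Return $(\hat p,\widehat T)$ from the last completed round.
\end{algorithmic}
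\end{algorithm}

\subsection{Practical considerations and the thinnest tube}
Step 2 makes $O(\log^2n)$ calls. A call minimizes one $d$-variate polynomial of bounded degree per sample, and then solves a convex program for $O(D)$ coefficients. For fixed $d$ and $k$ these tasks can be solved to a prescribed precision in time polynomial in $n$ and $D$. The analysis assumes exact solutions.

We analyse this algorithm when $s$ is below a constant $s_0$. That covers every admissible $\sigma$ once $m\ge s_0^{-2}$. For the finitely many remaining codimensions we use a second estimator, for which we claim no efficiency. A \emph{thinnest tube fit} to a finite set $\mathcal X$ is an $\hM\in\Cl$ with
\[
\max_{y\in\mathcal X}\dist(y,\hM)\le n^{-k/d}+\inf_{\MM'\in\Cl}\max_{y\in\mathcal X}\dist(y,\MM').
\]
It can be chosen measurably from a countable subfamily that is dense in Hausdorff distance.

\section{Main Results}\label{sec:results}
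For $t\ge1$ define
\begin{equation}\label{eq:rate}
\eps(n,t)=\Big(\frac tn\Big)^{\frac kd}+\min\Big\{\Big(\frac{s(m+t)}{n}\Big)^{\frac k{k+d}},\ \Big(\frac{s^2(m+t)}{n}\Big)^{\frac k{2k+d}}\Big\}.
\end{equation}
For bounded $t$ this is the rate displayed in the abstract.

\begin{Theorem}\label{thm:main}
Let $n\ge1$, $0<\delta\le1/4$ and $\eps=\eps(n,\log(1/\delta))$. There is an estimator $(\hat p,\widehat T)$, not depending on $\sigma$, such that under Assumptions 1--4, with probability at least $1-\delta$,
\begin{equation}\label{eq:acc}
\begin{gathered}
\dist(\hat p,\MM)\le C\eps,\qquad \maxangle(\widehat T,T_{\bp})\le C\eps^{1-1/k},\\
|\hat p-\bp|\le C\big(\eps+\varrho\,\eps^{1-1/k}\big).
\end{gathered}
\end{equation}
\end{Theorem}

We refer to \eqref{eq:acc} as \emph{accuracy $\eps$ at $r$}. In fixed dimension the rate simplifies to
\[
\eps_*(n,t)=(t/n)^{k/d}+(st/n)^{k/(k+d)},\qquad\text{since}\qquad \eps_*/2\le\eps\le2m\,\eps_* .
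\]
The second inequality follows from $m+t\le2mt$. For the first, let $e=(st/n)^{k/(k+d)}$. If $e\ge s$ then $e^{d/k}\le t/n$, and otherwise $e^{2+d/k}\le s^2t/n$.

\begin{Theorem}\label{thm:lower}
Let $L$ and $V$ exceed constants depending on $d$ and $k$. Let the sampling be uniform, with any known $\sigma\in(0,1-\eta]$. Let $e^{-n}\le\delta\le1/4$, and evaluate $\eps,\eps_*$ at $t=\log(1/\delta)$. For each inequality below there is a query point $r$ such that, for every estimator, the inequality holds with probability greater than $\delta$ for some $\MM\in\Cl$:
\begin{enumerate}
\item[(a)] $\dist\big(\hat p,\MM\cap B(\bp,c\eps^{1/k})\big)\ge c\eps$, with $\varrho\le\min\{\eps,1/2\}$;
\item[(b)] $\maxangle(\widehat T,T_{\bp})\ge c\eps^{1-1/k}$, with $\varrho\le\min\{\eps,1/2\}$;
\item[(c)] $|\hat p-\bp|\ge c(\eps+\bar\varrho\,\eps_*^{1-1/k})$, with $\varrho\le\bar\varrho$, for any given $\bar\varrho\in[\eps,1-\eta]$.
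\end{enumerate}
\end{Theorem}

Thus the rates for locating $\MM$ near $r$ and for the tangent are optimal in $n,\sigma,D,\delta$ jointly. The projection bound is optimal for each fixed $D$. Its uniform version is optimal in $D$ as well (Theorem \ref{thm:global}).

The range of $\sigma$ cannot in general extend past the reach. Let $\sigma>1$ and $0<e<2(\sigma-1)$. Three concentric spheres in $\RR^{d+1}$ of radii $1$, $3+e'$ and $5+e$ form a manifold of reach $1$, and its tube is the same for all $e'\in[0,e]$.

Theorem \ref{thm:main} follows from the next three statements.

\begin{Theorem}\label{thm:step1}
For every $\alpha\in(0,1)$ there are $\zeta,s_0,c,C>0$, depending also on $\alpha$, such that the following holds. If $s\le s_0$, then with probability at least $1-Ce^{-cn}$ the output of Algorithm \ref{alg:1} satisfies
\begin{equation}\label{eq:init}
|q-\bp|\le\alpha,\qquad\maxangle(H,T_{\bp})\le\alpha,\qquad|\hat\sigma_0-\sigma|\le\alpha .
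\end{equation}
\end{Theorem}

\begin{Theorem}\label{thm:step2}
There are constants $A,K,h_0,s_0$ such that the following holds. Let $s\le s_0$, $t\ge1$, $n\ge Ct$, and suppose that \eqref{eq:init} holds with $\alpha=h_0^2$. Then the output of Algorithm \ref{alg:2} has accuracy $\eps(n,t)$ at $r$ with probability at least $1-Ce^{-t}$.
\end{Theorem}

\begin{Theorem}\label{thm:tube}
In this theorem constants may depend on $D$. Let $t\ge1$ and $n\ge Ct$. Let $\hM$ be a thinnest tube fit to the sample, $\hat p=\Proj_{\hM}(r)$ and $\widehat T=T_{\hat p}\hM$. With probability at least $1-Ce^{-t}$, this pair is well defined and has accuracy $\eps_*(n,t)$ at $r$.
\end{Theorem}

To deduce Theorem \ref{thm:main}, take $t=\log(C/\delta)$, which changes $\eps$ by a constant factor. If $n<Ct$ then $\eps\ge c$, so $\hat p=r$ with any $\widehat T$ will do. Otherwise let $s_0$ be the smaller of the two thresholds above. If $m\ge s_0^{-2}$ then $s\le s_0$, and Theorems \ref{thm:step1} and \ref{thm:step2} apply. If $m<s_0^{-2}$ then $D$ is bounded by a constant, and Theorem \ref{thm:tube} applies.

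\section{Proofs}\label{sec:proofs}
We write a sample point as $p+\xi$, where $p$ is its projection onto $\MM$, and put
\[
\theta=\xi/|\xi|,\qquad\Delta=\sigma^2-|\xi|^2 .
\]
Appendix \ref{app:prelim} describes the law of these variables and collects the geometric facts that we need.

\subsection{Proof of Theorem \ref{thm:step1}}
Let $a>0$ be small. Choose $c_1$ so that $|p-\bp|\le a$ has probability at least $4c_1a^d$, and set $\zeta=c_1a^d$. Let $X_i=\Delta_i+2|\ip{\xi_i,p_i-r}|$. By \eqref{eq:reach},
\begin{equation}\label{eq:nn}
\eta|p_i-\bp|^2-X_i\le|r_i-r|^2-\sigma^2-\varrho^2\le2|p_i-\bp|^2+X_i .
\end{equation}
Call $i$ \emph{atypical} if $|p_i-r|\le3$ and $X_i>a^2$. By Lemma \ref{lem:law} and Markov's inequality this has probability at most $Cs/a^2$. Take $s_0$ small in terms of $a$. Outside an event of probability $C(a)e^{-c(a)n}$, the following hold for the first $n_1$ samples.
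\begin{enumerate}
\item At most $a^4N$ indices are atypical, and at least $2N$ satisfy $|p_i-\bp|\le a$.
\item For every unit $v\in T_{\bp}$ and $z\in\RR$, at most $N/4$ indices satisfy both $|p_i-\bp|\le2a/\sqrt\eta$ and $|\ip{p_i,v}-z|\le c_2a$.
\item $\sum_i\ip{\xi_i,v}^2\le Cs^2(n+m)\le a^4N$ for every unit $v\in\RR^D$.
\end{enumerate}
The first item is a binomial bound. The second follows from \eqref{eq:vc}, because each such set has probability at most $Cc_2a^d\le\zeta/8$ for a small $c_2$ independent of $a$. The third is \eqref{eq:net} with $t=n$, together with $s^2m\le1$.

Let $I$ index the $N$ nearest neighbours of $r$. By item 1 and \eqref{eq:nn}, every $i\in I$ has $|r_i-r|^2\le\sigma^2+\varrho^2+3a^2$. Hence $|p_i-r|\le3$ on $I$, and $|p_i-\bp|\le2a/\sqrt\eta$ for the typical $i\in I$. It follows that
\[
\frac1N\sum_{I}|p_i-\bp|^4\le Ca^4,\qquad\frac1N\sum_I\Delta_i\le2a^2 .
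\]
Together with item 3, this gives $|q-\bp|\le Ca$ and $|\hat\sigma_0-\sigma|\le Ca$.

Let $W$ be the matrix with columns $(r_i-q)/\sqrt N$, $i\in I$. Let $W_T$ be the matrix formed in the same way from the centred vectors $P_{T_{\bp}}p_i$. Since $|P_{N_{\bp}}(p_i-\bp)|\le|p_i-\bp|^2/2$, item 3 gives $\|W-W_T\|\le Ca^2$. By item 2 the $d$th singular value of $W_T$ is at least $ca$, so the same holds for $W$. A unit vector of $H$ is therefore $Ww$ with $|w|\le C/a$, and it lies within $Ca$ of $W_Tw\in T_{\bp}$. Take $a=c\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:step2}}
By Lemma \ref{lem:graph}, near $q$ the manifold is the image of $\varphi(u)=q+u+f(u)$. Write $\bp=\varphi(x^*)$. From \eqref{eq:init} and Taylor's formula,
\begin{equation}\label{eq:frame}
|x^*|\le h_0^2,\qquad |f|\le C_0h_0^2\ \text{ and }\ \|\DD f\|\le C_0h_0\ \text{ on }B_H(0,2h_0).
\end{equation}
Call $(\pi,\bar\sigma)$ \emph{$e$-close on $B$} if $\sup_B|\pi-f|\le e$ and $\sigma\le\bar\sigma\le2\sigma+4e$. The following lemma is the core of the argument. It is proved in Appendix \ref{app:key}.

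\begin{Lemma}\label{lem:key}
There are constants $A\ge2$ and $K\ge\max\{2,C_0\}$ such that the following holds whenever $h_0$ and $s_0$ are small enough. Let $s\le s_0$, $|x|\le h_0$, $h\le h_0$ and $h^k\le\beta\le h^2$. If $(\pi,\bar\sigma)$ is $2K\beta$-close on $B_H(x,h)$, then the output of Algorithm \ref{alg:refit} is $K\beta$-close on this ball with probability at least $1-Ce^{-t}$.
\end{Lemma}

\paragraph{Step (i): every call succeeds.}
Say that a call at level $i$ fails if its output is not $K\beta_i$-close. Each round starts from a $K\beta_0$-close pair. Also $\beta_{i-1}\le2\beta_i$, $h_i\le h_{i-1}$ and $h_i^k\le\beta_i\le h_i^2$. So Lemma \ref{lem:key} applies, conditionally on the past, to every call up to and including the first failure.

Put $\nn_i=\nn(h_i,\beta_i,t,\sigma)$. For these calls $s/\beta_i\le\bar s/\beta_i\le2s/\beta_i+8K/\sqrt m$. Since $(m+t)/m\le2t$, we get
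\[
\nn_i\le\nn(h_i,\beta_i,t,\bar\sigma)\le C\nn_i .
\]
The sequence $\nn_i$ is nondecreasing, $\nn_1\le Ct$, and $\nn_i\le C\vartheta^{(j-i)d/k}\nn_j$ for $i\le j$.

Let $J^+$ be the last index with $\nn_{J^+}\le n$. Before a failure no call of level above $J^+$ can be executed, so level $i$ is called at most $J^+-i+2$ times. By the choice of $t'$, the probability of a failure is at most
\[
\sum_{i\le J^+}(J^+-i+2)\,Ce^{-t}\,\nn_i/n\le Ce^{-t}.
\]
From now on we assume that no call fails.

\paragraph{Step (ii): the final resolution.}
A call at level $i\le J^+$ uses at most $C\nn_i(2+\log(n/\nn_i))\le C\sqrt{n\nn_i}$ samples. For $j\le J^+$, rounds $1,\dots,j$ therefore use at most $C\sqrt{n\nn_j}$ samples in total. Hence the last completed round $J$ satisfies $J\ge1$ and $\nn_{J+1}\ge cn$. With $\beta=\beta_{J+1}$, this means that
\[
t\beta^{-d/k}\ge cn\qquad\text{or}\qquad(m+t)\beta^{-d/k}\min\{s/\beta,s^2/\beta^2\}\ge cn .
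\]
In both cases $\beta_J\le C\eps(n,t)$.

\paragraph{Step (iii): the centres converge.}
Let $\Phi(x)=\frac12|r-\varphi(x)|^2$. Then $\nabla\Phi(x^*)=0$ and
\[
\DD^2\Phi[v,v]=|\DD\varphi\,v|^2-\ip{\DD^2\varphi[v,v],r-\varphi}.
\]
On $B_H(0,h_0)$, the vector $r-\varphi(x)$ has tangential part at most $Ch_0$ and normal part at most $1-\eta+Ch_0$. The second fundamental form has norm at most $1$. So for small $h_0$ the spectrum of $\DD^2\Phi$ lies in $[\eta/2,2]$, and $x\mapsto x-\frac12\nabla\Phi(x)$ is $(1-\eta/4)$-Lipschitz on this ball.

At the end of round $j$, Lemma \ref{lem:poly} gives $\|\DD(\pi-f)(x_j)\|\le CK\beta_j/h_j$. The step in line 9 thus differs from the exact gradient step by at most
\[
CK\big(\beta_j+(\varrho+|x_j-x^*|)\beta_j/h_j\big),
\]
where $C$ does not depend on $h_0$. We have $\beta_j/h_j\le h_0$, and projection onto a ball is $1$-Lipschitz. For small $h_0$ we obtain
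\[
|x_{j+1}-x^*|\le(1-\eta/8)|x_j-x^*|+Ce_j,\qquad e_j=\beta_j+\varrho\beta_j/h_j .
\]
Since $e_{j+1}\ge(1-\eta/16)e_j$ and $|x_1-x^*|\le2e_1$, induction gives $|x_J-x^*|\le Ce_J$.

\paragraph{Step (iv): conclusion.}
We have $|\hat p-\varphi(x_J)|\le K\beta_J$ and $\maxangle(\widehat T,T_{\varphi(x_J)})\le C\beta_J/h_J$. Both $\varphi$ and $\DD\varphi$ are $C$-Lipschitz, and $\beta_J/h_J\le C\beta_J^{1-1/k}$. Steps (ii) and (iii) now give \eqref{eq:acc}. \qed

\subsection{Proof of Theorem \ref{thm:tube}}
Constants in this proof may depend on $D$. We choose a small constant $\lambda\le1/2$, and then a constant $a$ that is small in terms of $\lambda$. Since $\MM$ competes in the definition of $\hM$,
\begin{equation}\label{eq:feas}
\dist(r_i,\hM)\le\sigma+n^{-k/d}\qquad\text{for all }i .
\end{equation}

\paragraph{A coarse bound.}
By Lemma \ref{lem:law}, a ball of radius $a/2$ centred in $\MM_\sigma$ has probability at least $c(a)$, uniformly in $\sigma$. So the sample is $a$-dense in $\MM_\sigma$ with probability at least $1-Ce^{-cn}$. Then, for $p\in\MM$, all of $B(p,\sigma)$ is within $\sigma+2a<1$ of $\hM$. Along a normal ray of $\hM$ through $p$, the distance to $\hM$ grows at unit speed until it reaches $1$. Hence $\dist(p,\hM)\le2a$.

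By Lemmas \ref{lem:graph} and \ref{lem:compare}, $\MM$ and $\hM$ are locally graphs of functions $f$ and $\hat f$ in the frame $(\bp,T_{\bp})$. Moreover $\|\DD\hat f(0)\|\le C\sqrt a$, and $g=\hat f-f$ satisfies $|g|\le4a$ on $B_{T_{\bp}}(0,\rho_0)$.

\paragraph{A large error forces an empty region.}
Let $u_0$ maximize $|g(u)|-\lambda|u|^k$ on this ball. Put $\gamma=|g(u_0)|$ and $\ell=\gamma^{1/k}$. Then
\begin{equation}\label{eq:pen}
\lambda|u_0|^k\le\gamma\le4a,\qquad|g(u)|\le\gamma+\lambda|u|^k\quad(|u|\le\rho_0).
\end{equation}
Suppose that $\gamma>0$, and let $e=g(u_0)/\gamma$. The ball of radius $\ell$ about $u_0$ lies in the domain, and $|g|\le(1+2^k)\gamma$ on it. Lemma \ref{lem:poly} gives $\|\DD^jg\|\le C\ell^{k-j}$ there, with $C$ independent of $\lambda$. Stationarity at $u_0$ gives
\[
|\DD g(u_0)^Te|=k\lambda|u_0|^{k-1}\le k\lambda^{1/k}\ell^{k-1}.
\]

Consider a point $y=p+\xi$ of the tube with $p=\bp+u+f(u)$, $|u-u_0|\le\lambda\ell$ and $|\theta+e|\le\lambda$. Then $|g(u)-\gamma e|\le C\lambda\gamma$. Also $|\DD g(u)^T\theta|^2\le C\lambda^{2/k}\gamma$, because $2k-2\ge k$. Apply Lemmas \ref{lem:normal} and \ref{lem:graph} to $\hM$ at its point $p+g(u)$. Since $\lambda$ and $\|\DD\hat f(u)\|$ are small,
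\begin{equation}\label{eq:out}
\dist(y,\hM)^2\ge|\xi-g(u)|^2-C\big|\DD g(u)^T\xi-\DD\hat f(u)^Tg(u)\big|^2\ge\big(|\xi|+\gamma/2\big)^2 .
\end{equation}

\paragraph{Empty regions are unlikely.}
Let $\gamma_j=2^jC_1\eps_*$ for $j\ge0$, with $C_1\ge4$. For $\gamma_j\le4a$ consider the cells
\[
\big\{|u-u'|\le\lambda\gamma_j^{1/k}/2,\quad|\theta+e'|\le\lambda/2,\quad|\xi|>\sigma-\gamma_j/4\big\}.
\]
Here $u'$ runs over a $(\lambda\gamma_j^{1/k}/2)$-net of $B_{T_{\bp}}(0,(2\gamma_j/\lambda)^{1/k})$, and $e'$ runs over a $(\lambda/2)$-net of the unit sphere of $N_{\bp}$. There are at most $C$ cells for each $j$. By Lemma \ref{lem:law}, each has probability at least
\[
c\gamma_j^{d/k}\min\{1,\gamma_j/\sigma\}\ge c(2^jC_1)^{d/k}\,t/n .
\]
If $\gamma\in[\gamma_j,2\gamma_j)$, then \eqref{eq:feas} and \eqref{eq:out} show that one of these cells contains no sample. Summing over $j$, this has probability at most $\sum_jC\exp(-c(2^jC_1)^{d/k}t)\le e^{-t}$ for large $C_1$.

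Otherwise $\gamma<C_1\eps_*$. With $h^k=2C_1\eps_*$, \eqref{eq:pen} gives $|g(u)|\le h^k$ for $|u|\le h$. Lemma \ref{lem:compare} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:lower}
We perturb a flat piece by a bump, as in \cite{GPVW,AL}. The dependence on $D$ comes from letting the bump point in many directions.

\paragraph{The hypotheses.}
Write points of $\RR^D$ as $(x,y)\in\RR^d\times\RR^m$. Fix a smooth compact hypersurface $\MM^0\subset\RR^{d+1}\subset\RR^D$ of reach at least $2$ that contains the unit disc of $\RR^d\times\{0\}$. Let $\chi$ be smooth and supported in $\{|u|<1/2\}$, with $\chi(u)=1+u_1$ for $|u|\le1/4$. For $h\le1$, $\beta=c_0h^k$ and a unit vector $v\in\RR^m$, let $\MM^v$ be $\MM^0$ with the disc replaced by the graph of
\[
f_v(u)=\beta\chi(u/h)v .
\]
It is the image of $\MM^0$ under $\Psi(x,y)=(x,y+\chi_1(|y|^2)f_v(x))$, where the cutoff $\chi_1$ equals $1$ near $0$ and vanishes on $[1,\infty)$. The derivatives of $\Psi-\mathrm{id}$ up to order $k$ are at most $Cc_0$. By \cite[Theorem 4.19]{Fed}, the reach of $\MM^v$ is at least
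\[
\big(\mathrm{Lip}(\Psi)/2+\mathrm{Lip}(\DD\Psi)\big)^{-1}\mathrm{Lip}(\Psi^{-1})^{-2},
\]
which exceeds $1$ for small $c_0$. The inverse function theorem in dimension $d$ bounds its charts, as in Lemma \ref{lem:graph}. Thus $\MM^v\in\Cl$.

Above $|u|\le h/4$ the manifold is the plane $y=(\beta+\alpha u_1)v$, where $\alpha=\beta/h$. For $|y|\le1/2$, the projection of $(0,y)$ lies on this piece and has first coordinate
\begin{equation}\label{eq:foot}
u_1=\alpha(\ip{y,v}-\beta)/(1+\alpha^2).
\end{equation}
If $|v-v'|\ge1/2$, the two planar pieces are at distance at least $c\beta$ and make an angle of at least $c\alpha$.

Let $P_v$ be the uniform law on $\MM^v_\sigma$. Let $Z=\{|x|<h,\,|y|<1\}$ and $S_v=\MM^v_\sigma\cap Z$. For small $c_0$, the set $S_v$ is the union of the normal discs based above $|u|<h$, and the tube outside $Z$ does not depend on $v$. By rotational symmetry $\vol S_v$ does not depend on $v$ either. So all the $P_v$ have the same density value on their supports, and $P_v(Z)\le Ch^d$. For a sample in $S_v$ based at $(u,f_v(u))$,
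\begin{equation}\label{eq:X}
|\xi+jf_v(u)|^2-\sigma^2\le X-\Delta\quad(j=1,2),\qquad X=C\big(\beta\sigma|\ip{\theta,v}|+\beta^2\big).
\end{equation}
In the notation of Lemma \ref{lem:law}, $\EE_\QQ[X^2\mid p]\le C(s\beta+\beta^2)^2$.

\paragraph{Two directions.}
Take $\beta=c_1\eps_*$. A sample in $S_v\setminus S_{-v}$ has $\Delta\le X$, by \eqref{eq:X} with $j=2$. So Lemma \ref{lem:law} gives
\begin{equation}\label{eq:tv}
P_v(S_v\setminus S_{-v})\le Ch^d\min\{1,\beta/s\}\le Cc_1^{d/k}\,t/n .
\end{equation}
For small $c_1$, the laws $P_v^{\otimes n}$ and $P_{-v}^{\otimes n}$ have common mass at least $(1-t/(8n))^n\ge e^{-t/4}$. Every test between them has an error probability of at least $e^{-t/4}/2>\delta$.

With $r=0$, the separations above give (a) and (b) with $\eps_*$ in place of $\eps$. With $r=(0,\bar\varrho v/2)$, \eqref{eq:foot} gives the second term of (c).

\paragraph{Many directions.}
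Let $\eps_\circ=\min\{(sm/n)^{k/(k+d)},(s^2m/n)^{k/(2k+d)}\}$. Considering $t\le m$ and $t>m$ separately shows that $\eps\le C\max\{\eps_*,\eps_\circ\}$. Also $\eps\le C\eps_*$ if $m<32$. It remains to treat $m\ge32$ and $\beta=c_1\eps_\circ$.

The laws $P_v$ have different supports, so we compare them with a smoothed law. Let $a=s\min\{s,\beta\}$. Let $Q$ be the probability measure that agrees with the $P_v$ outside $Z$ and has density proportional to $\exp(-(|y|^2-\sigma^2)_+/a)$ on $Z$. Let $W$ be the integral of this function over $Z$.

The set $S_v$ contains $\{|x|<h,\ |y-f_v(x)|<\sigma\}$, which has the same volume as $\{|x|<h,\ |y|<\sigma\}$. Hence
\[
\frac{W}{\vol S_v}\le\int_0^\infty\Big(1+\frac{az}{\sigma^2}\Big)^{m/2}e^{-z}\,dz\le\Big(1-\frac a{2s^2}\Big)^{-1}.
\]
On $S_v$ we have $|y|^2-\sigma^2\le X-\Delta$, by \eqref{eq:X} with $j=1$. Lemma \ref{lem:law} gives
\[
\EE_\QQ[(X-\Delta)_+\mid p]\le\EE_\QQ[\min\{X,X^2/s^2\}\mid p]\le C\beta^2 .
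\]
Therefore
\[
\KL(P_v\|Q)\le Ch^d\Big(\frac a{s^2}+\frac{\beta^2}a\Big)\le Ch^d\max\Big\{\frac\beta s,\frac{\beta^2}{s^2}\Big\}\le Cc_1\frac mn .
\]

By the Varshamov--Gilbert lemma \cite[Lemma 2.9]{Tsy} there are $M\ge2^{m/8}$ unit vectors at mutual distance at least $1/2$. By Fano's inequality, every rule for identifying $v$ among them has average error probability at least
\[
1-\frac{n\max_v\KL(P_v\|Q)+\log2}{\log M}\ge\frac12
\]
when $c_1$ is small. This proves (a) and (b). The first term of (c) follows from (a). \qed

\section{An Application: Estimating the Entire Manifold}\label{sec:global}
The extension from one query point to the whole manifold is posed as a problem in \cite{AS}. Let $d_H$ be the Hausdorff distance and $\bar\eps=\eps(n,\log n)$.

\begin{Theorem}\label{thm:global}
Let $n\ge C$.
\begin{enumerate}
\item[(a)] There is an estimator $\hM\in\Cl$, not depending on $\sigma$, such that the following holds with probability at least $1-1/n$. We have $d_H(\hM,\MM)\le C\bar\eps$, and for all $r$ with $\dist(r,\MM)\le1-\eta$, the point $\Proj_{\hM}(r)$ and the tangent of $\hM$ there have accuracy $\bar\eps$ at $r$.
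\item[(b)] Let $L,V$ and the sampling be as in Theorem \ref{thm:lower}, and let $\bar\varrho\in[\bar\eps,1-\eta]$. For any estimators, each of the inequalities
\begin{gather*}
d_H(\hM,\MM)\ge c\bar\eps,\qquad\sup_r\maxangle\big(\widehat T(r),T_{\Proj_\MM(r)}\big)\ge c\bar\eps^{\,1-1/k},\\
\sup_r|\hat p(r)-\Proj_\MM(r)|\ge c\big(\bar\eps+\bar\varrho\,\bar\eps^{\,1-1/k}\big)
\end{gather*}
holds with probability at least $1/3$ for some $\MM\in\Cl$. The suprema are over $\dist(r,\MM)\le\bar\varrho$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Note that $\bar\eps\to0$ uniformly in $D$ and $\sigma$. Split the sample into three nearly equal parts. We use Theorem \ref{thm:main} at most $Cn^{k+1}$ times, each time with $\delta=n^{-k-3}$.

First use the points of part one as queries and part two as data. The projections of these queries are $o(1)$-dense in $\MM$ with probability $1-O(n^{-2})$. For each output $(\hat p,\widehat T)$, take an $n^{-k/d}$-net of the disc $\hat p+B_{\widehat T}(0,1/4)$. For every $p\in\MM$, the space $p+N_p$ meets one of these discs within $o(1)$ of $p$. By Lemma \ref{lem:normal}, the projections of the net points are $Cn^{-k/d}$-dense in $\MM$.

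Next use the net points as queries and part three as data. The resulting set $\mathcal X$ of estimates lies within $C\bar\eps$ of $\MM$, and $\Proj_\MM(\mathcal X)$ is $C\sqrt{\bar\eps}$-dense in $\MM$. Let $\hM$ be a thinnest tube fit to $\mathcal X$, after deleting the components onto which no point of $\mathcal X$ projects. Then $\dist(z,\hM)\le C\bar\eps$ for all $z\in\Proj_\MM(\mathcal X)$.

Let $p$ maximize $\dist(\cdot,\hM)$ on $\MM$, with value $\gamma\le C\sqrt{\bar\eps}$, and suppose that $\gamma>0$. The gradient $e$ of this distance at $p$ is a unit vector normal to $\MM$. The point $o=p+(1-\gamma)e$ is at distance $1$ from $\hM$. Choose $z\in\Proj_\MM(\mathcal X)$ with $|z-p|^2\le C\bar\eps$. By \eqref{eq:reach},
\[
1\le|o-z|+\dist(z,\hM)\le1-\gamma+C\bar\eps .
\]
So $\gamma\le C\bar\eps$, and Lemma \ref{lem:compare} gives the accuracy at every $r$.

The graph representation in that lemma also shows that a point of $\hM$ within $\rho_0$ of $\MM$ is within $C\bar\eps$ of $\MM$. These points form an open and closed subset of $\hM$ that meets every component. This subset is therefore all of $\hM$.

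(b) The hypotheses of Section \ref{sec:lower} are pairwise separated in all three losses. For the third loss, use $r=0$, and also \eqref{eq:foot} with $y=\bar\varrho(v-v')/(2|v-v'|)$. The argument with many directions then gives the claim with $\eps_\circ$ in place of $\bar\eps$ when $m\ge32$.

It remains to obtain $\eps_*(n,\log n)$. Take $\beta=c_1\eps_*(n,\log n)$. Place $M\ge ch^{-d}\ge c(n/\log n)^{d/(k+d)}$ bumps on disjoint balls of radius $h$ in the flat disc, in directions $\pm v$ with independent uniform signs. All the resulting tubes have the same volume.

Call a bump \emph{free} if reversing its sign keeps all samples in the tube. By \eqref{eq:tv}, for small $c_1$ each bump is free with probability at least $n^{-d/(2k+2d)}$. Given the signs, these events say that disjoint sets are empty, so they are pairwise negatively correlated. By Chebyshev's inequality, some bump is free with probability at least $2/3$. The data determine which bumps are free, and the sign of a free bump is uniform given the data and the other signs. No estimate is close to both alternatives, so the estimator fails with probability at least $1/3$.
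\end{proof}

\section{Conclusions}
Under tubular noise the minimax rate has three regimes, with exponents $k/d$, $k/(2k+d)$ and $k/(k+d)$. The last one applies once the attainable resolution falls below $\sigma/\sqrt{D-d}$, where the boundary of the tube becomes more informative than its mean.

Some questions remain. For a single query far from $\MM$, the term $\varrho\,\eps^{1-1/k}$ is shown to be sharp only for fixed $D$. The optimal estimator is shown to be tractable only when $\sigma\le s_0\sqrt{D-d}$, which leaves out large noise in bounded codimension. We have not tracked the constants as $\eta\to0$, nor adapted to unknown $d$ and $k$.

\appendix
\section{Preliminaries}\label{app:prelim}
\subsection{Geometry}
By \cite[Theorem 4.18]{Fed}, reach at least $1$ implies $\dist(z'-z,T_z)\le|z'-z|^2/2$ for $z,z'\in\MM$. So the second fundamental form has norm at most $1$, and for $v\in N_z$,
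\begin{equation}\label{eq:reach}
(1-|v|)|z'-z|^2\le|z+v-z'|^2-|v|^2\le(1+|v|)|z'-z|^2 .
\end{equation}
In particular $\Proj_\MM(z+v)=z$ when $|v|<1$.

\begin{Lemma}\label{lem:normal}
Let $z\in\MM$, $|y-z|\le1-\eta/4$ and $w=|P_{T_z}(y-z)|$. Then $|\Proj_\MM(y)-z|\le8w/\eta$ and $\dist(y,\MM)^2\ge|y-z|^2-4w^2/\eta$.
\end{Lemma}
\begin{proof}
Let $e=|\Proj_\MM(y)-z|$. Splitting $y-z$ into its tangential and normal parts gives
\[
0\ge\dist(y,\MM)^2-|y-z|^2\ge-2we+\eta e^2/4\ge-4w^2/\eta. \qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:graph}
There is a constant $\rho_0>0$ with the following property. Let $p\in\MM\in\Cl$, $|q-p|\le\rho_0$ and $\maxangle(H,T_p)\le\rho_0$. Then there is $f:B_H(0,8\rho_0)\to H^\perp$, with $\|\DD f\|\le1$ and $\|\DD^jf\|\le C$ for $j\le k$, such that the image of $\varphi(u)=q+u+f(u)$ lies in $\MM$ and contains $\MM\cap B(q,8\rho_0)$. Moreover
\[
|P_{T_{\varphi(u)}}v|\le|\DD\varphi(u)^Tv|\quad(v\in\RR^D),
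\]
and $|y-f(u)|\le2\dist(q+u+y,\MM)$ for $u\in H$, $y\in H^\perp$ with $|u+y|\le2\rho_0$.
\end{Lemma}
\begin{proof}
The map $G(u)=P_H(p+u+\phi_p(u)-q)$ acts between $d$-dimensional spaces. On $B_{T_p}(0,20\rho_0)$ its differential is within $C\rho_0$ of a fixed isometry. So it is injective there, and it has an inverse on $B_H(0,8\rho_0)$ with bounded derivatives up to order $k$. Compose the chart at $p$ with $G^{-1}$ to get $\varphi$.

The displayed inequality holds because $\DD\varphi$ does not shrink vectors. For the last claim, the nearest point of $\MM$ lies in $B(q,5\rho_0)$, hence on the graph, and $f$ is $1$-Lipschitz.
\end{proof}
It follows that $\vol(\MM\cap B(p,a))$ is at most $Ca^d$ for all $a$, and at least $ca^d$ for $a\le1$.

\begin{Lemma}\label{lem:poly}
Let $g$ map a ball $B=B_H(x,h)$ into a Euclidean space of any dimension.
\begin{enumerate}
\item[(i)] If $\|\DD^kg\|\le C$ and $|g|\le M$ on $B$, with $M\ge h^k$, then $\|\DD^jg\|\le CMh^{-j}$ on $B$ for $j\le k$.
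\item[(ii)] Let $g$ be a polynomial with $\sup_B|g|=\gamma$. Its coefficients in the variable $(u-x)/h$ have norm at most $C\gamma$. There is a family of at most $C$ balls of radius $ch$ in $B_H(x,h/2)$, independent of $g$, such that $|g|\ge c\gamma$ on one of them.
\end{enumerate}
\end{Lemma}
\begin{proof}
Rescale $B$ to the unit ball, and apply the equivalence of norms on scalar polynomials to $\ip{g,v}$ for unit $v$. This bounds the coefficients, and shows that $|g|\ge c\gamma$ somewhere in $B_H(x,h/4)$. Since $g$ is $(C\gamma/h)$-Lipschitz, (ii) follows. For (i), apply the coefficient bound to the Taylor polynomial of $g$ and estimate the remainder.
\end{proof}

\begin{Lemma}\label{lem:compare}
Let $\MM,\MM'\in\Cl$, $p\in\MM$ and $h\le c$. Suppose that $\dist(p+u+\phi_p(u),\MM')\le h^k$ for $|u|\le h$. Then Lemma \ref{lem:graph} applies to $\MM'$ in the frame $(p,T_p\MM)$, and the resulting function $f'$ satisfies $\|\DD^j(f'-\phi_p)(0)\|\le Ch^{k-j}$ for $j\le k$. If $\Proj_\MM(r)=p$ and $\varrho=|r-p|\le1-\eta$, then $p'=\Proj_{\MM'}(r)$ and $T_{p'}\MM'$ have accuracy $h^k$ at $r$.
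\end{Lemma}
\begin{proof}
Let $p_1=\Proj_{\MM'}(p)$. For $u\in T_p\MM$ with $|u|=h$ there is $z\in\MM'$ with $|z-p_1-u|\le Ch^2$. Federer's inequality gives $\dist(u,T_{p_1}\MM')\le Ch^2$. So the two tangent spaces make an angle of at most $Ch$, and Lemma \ref{lem:graph} applies. It gives $|f'-\phi_p|\le2h^k$ for $|u|\le h$, and Lemma \ref{lem:poly} bounds the derivatives.

At $z=p+f'(0)$, the part of $r-z$ tangent to $\MM'$ is at most $|\DD f'(0)^T(r-z)|\le Ch^{k-1}(\varrho+h^k)$. By Lemma \ref{lem:normal}, $|p'-p|\le C(h^k+\varrho h^{k-1})$. So $p'=p+u'+f'(u')$ with $|u'|\le Ch^{k-1}\le Ch$. Taylor's formula gives $|(f'-\phi_p)(u')|\le Ch^k$ and $\|\DD f'(u')\|\le Ch^{k-1}$.
\end{proof}

\subsection{Probability}
Let $\QQ$ be the law under which $p$ is uniform on $\MM$ and $\xi$ is uniform on $B_{N_p}(0,\sigma)$. Call a function $Y(p,\theta)$ \emph{subgaussian} if $\EE_\QQ[e^{cY^2}\mid p]\le2$ for every $p$.

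\begin{Lemma}\label{lem:law}
The law of a sample lies between $c\QQ$ and $C\QQ$. Under $\QQ$:
\begin{enumerate}
\item[(i)] $\Delta$ is independent of $(p,\theta)$, and $1-e^{-a/(2s^2)}\le\QQ(\Delta\le a)\le a/s^2$ for $a\ge0$.
\item[(ii)] If $G:B_H(x,h)\to\RR^D$ is bounded by $C$ and $(C/h)$-Lipschitz, then $\sqrt m\sup_u|\ip{\theta,G(u)}|$ is subgaussian.
\item[(iii)] $\QQ(\sqrt m\ip{\theta,v}\le-|v|/2\mid p)\ge3/32$ for $v\in N_p$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The map $(p,\xi)\mapsto p+\xi$ is a bijection from the open normal disc bundle onto $\MM_\sigma$. Its Jacobian is $\det(I-\ip{\mathrm{II}_p,\xi})\in[\eta^d,2^d]$, where $\mathrm{II}$ is the second fundamental form. This proves the first claim.

Part (i) follows from $\QQ(\Delta>a)=(1-a/\sigma^2)_+^{m/2}$. Given $p$, the variable $\sqrt m\ip{\theta,v}$ has subgaussian norm at most $C|v|$ \cite[Theorem 3.4.6]{Ver}. Dudley's inequality on a $d$-dimensional ball \cite[Theorem 8.1.6]{Ver} then gives (ii). For a unit $v\in N_p$, the variable $m\ip{\theta,v}^2$ has mean $1$ and second moment at most $3$. The Paley--Zygmund inequality and symmetry give (iii).
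\end{proof}

We use three standard bounds for $n$ i.i.d.\ samples. Each holds with probability at least $1-e^{-t}$. First, for a function $U\ge0$ of one sample, Markov's inequality for $\exp(\sum U_i)$ gives
\begin{equation}\label{eq:chernoff}
\textstyle\sum_iU_i\le n\,\EE[e^U-1]+t .
\end{equation}
Second, let $S$ be an event for one sample, with $n\,\EE[1_Se^{cm\ip{\theta,v}^2}]\le C\mu$ for all unit $v$. Applying \eqref{eq:chernoff} on a $1/4$-net of the sphere, of size at most $9^D\le e^{Cm}$, gives
\begin{equation}\label{eq:net}
\textstyle\sup_{|v|=1}\sum_{i:\,r_i\in S}\ip{\xi_i,v}^2\le Cs^2(\mu+m+t).
\end{equation}
Third, over a class of events of VC dimension $v\ge1$, the empirical frequencies differ from the probabilities by at most
\begin{equation}\label{eq:vc}
C\sqrt{(v+t)/n}.
\end{equation}
This is \cite[Theorem 8.3.23]{Ver} combined with the bounded differences inequality.

\section{Supporting Lemma for Step 2}\label{app:key}
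We prove Lemma \ref{lem:key}. In this appendix $c$ and $C$ do not depend on $A,K,h_0,s_0$. We choose $A$ first and then $K$. Finally we choose $h_0$ and $s_0$ so that
\[
\kappa=C\big(K^2h_0+K\sqrt{s_0}\big)\le1
\]
is as small as required. Put $B=B_H(x,h)$ and
\[
\nu=m+t,\qquad\omega^2=\beta\max\{s,\beta\},\qquad\mu=n'h^d\min\{1,\beta/s\}.
\]
Up to constants, $\mu$ is the expected number of samples above $B$ with $\Delta\le\omega^2$. We have $\beta\le\omega\le h$. Since $s\le\bar s\le2s+8K\beta$, the definition of $n'$ gives
\begin{equation}\label{eq:mu}
A\max\big\{t,\ \nu\min\{1,s^2/\beta^2\}\big\}\le\mu\le CAK\nu .
\end{equation}

Let $\pi_0$ be the Taylor polynomial of $f$ at $x$. Put $R=\pi_0-f$, $E=\pi-f$ and $\psi=\psi_\pi$. By Taylor's formula and Lemma \ref{lem:poly}, $\|\DD^jR\|\le C\beta h^{-j}$ and $\|\DD^jE\|\le CK\beta h^{-j}$ on $B$ for $j\le2$. So, by Lemma \ref{lem:law}, the variable
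\[
Y=1+\sqrt m\,\sup_{u\in B}\Big(\frac{|\ip{\theta,E(u)}|+h|\DD E(u)^T\theta|}{K\beta}+\frac{|\ip{\theta,R(u)}|}\beta\Big)
\]
is subgaussian.

Let $F(g)$ be the objective in line 4 of Algorithm \ref{alg:refit} at $\pi'=\pi_0+g$. We will show that $F(g)>F(0)$ for every polynomial $g$ with $\sup_B|g|=\gamma:=K\beta/2$. Each probabilistic statement below fails with probability at most $Ce^{-t}$.

\subsection{Bounding the error of the labels}
Let $y=p+\xi$ be a retained sample with label $u$. Put $z=\varphi(u)$ and $w=|P_{T_z}(y-z)|$. Then $|y-z|\le1-\eta/4$, so Lemma \ref{lem:normal} gives $|p-z|\le Cw$. Since $u$ is an interior minimizer, $\DD\psi(u)^T(y-\psi(u))=0$. As $\psi=\varphi+E$ and $E$ takes values in $H^\perp$,
\[
\DD\varphi(u)^T(y-z)=\DD\pi(u)^TE(u)-\DD E(u)^T(\xi+p-z).
\]
The left side has norm at least $w$. Both $\|\DD\pi\|$ and $\|\DD E\|$ are at most $CKh_0$, so the term containing $p-z$ can be absorbed:
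\[
w+|p-z|\le C\big(K^2h_0\beta+|\DD E(u)^T\xi|\big).
\]
Now $|\DD E(u)^T\xi|\le KYs\beta/h\le KY\sqrt s\,\omega$, because $\beta\le h^2$. The same quantity is also at most $CKh_0\sigma$. Hence
\begin{equation}\label{eq:label}
w+|p-z|\le\min\{\kappa\omega Y,\ \beta+\sigma\}.
\end{equation}

With $G=R(u)+g(u)$, the squared residual of this sample at $\pi_0+g$ is
\[
\ell_g=|y-z|^2-2\ip{\xi,G}-2\ip{p-z,G}+|G|^2 .
\]
We have $|\xi|^2\le|y-z|^2\le|\xi|^2+Cw^2$ by Lemma \ref{lem:normal}. We also have $|\ip{\xi,R(u)}|\le s\beta Y$ and $2|\ip{p-z,G}|\le2|p-z|^2+|G|^2/2$. Therefore
\begin{align}
\ell_0-\sigma^2&\le-\Delta+C_1\omega^2Y^2,\label{eq:up}\\
\ell_g-\sigma^2&\ge-\Delta-2\ip{\xi,g(u)}+\tfrac14|g(u)|^2-C_1\omega^2Y^2 .\label{eq:low}
\end{align}

By \eqref{eq:label}, every retained sample lies in the event $S=\{|p-\varphi(x)|\le3hY\}$, which depends only on $(p,\theta)$. For any subgaussian $Y'$, the Cauchy--Schwarz inequality and the volume bound give
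\begin{equation}\label{eq:S}
\EE_\QQ[1_Se^{cY'^2}]\le C\int_\MM e^{-c|p-\varphi(x)|^2/h^2}dp\le Ch^d .
\end{equation}

\subsection{Many samples near the boundary are retained}
For $\sup_B|g|=\gamma$, the variable $Y_g=\sqrt m\,h\gamma^{-1}\sup_B|\DD g^T\theta|$ is subgaussian. Fix a constant $Y_0$ that each of $Y$ and $Y_g$ exceeds with $\QQ$-probability at most $1/40$, given $p$. Call a sample \emph{good} if
\[
p=\varphi(u^*)\ \text{ with }|u^*-x|\le h/2,\qquad\Delta\le\omega^2/2,\qquad Y\le Y_0 .
\]

For a good sample and any $u\in B$, \eqref{eq:reach} gives $|y-\varphi(u)|^2\ge|\xi|^2+\eta|u-u^*|^2$. Moreover
\[
\big||y-\psi(u)|^2-|y-\varphi(u)|^2\big|\le2KY_0s\beta+CKh\beta+4K^2\beta^2\le C\kappa Y_0h^2 .
\]
For small $\kappa$, the value of $|y-\psi(u)|$ on the boundary of $B$ thus exceeds its value at $u^*$. The latter is at most $\sigma+2K\beta\le1-\eta/2$. So every good sample is retained, and by \eqref{eq:label} its label satisfies
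\begin{equation}\label{eq:goodlabel}
|u-u^*|\le\kappa Y_0h .
\end{equation}

Take the family of balls from Lemma \ref{lem:poly}(ii). By Lemma \ref{lem:law}, a sample is good with probability at most $C\mu/n'$. It is good with $u^*$ in a given ball of the family with probability at least $c\mu/n'$. Since $\mu\ge At$, a binomial bound shows, for large $A$, that each ball receives at least $c\mu$ good samples. In particular $N\ge c\mu$.

\subsection{Bounding the objective at the Taylor polynomial}
Let $U=Y^2$ on the event $S\cap\{\Delta\le C_1\omega^2Y^2\}$, and $U=0$ elsewhere. By \eqref{eq:up}, retained samples satisfy $\ell_0-\sigma^2\le C_1\omega^2U$. Integrating over $\Delta$ first and then using \eqref{eq:S}, we get
\[
n'\,\EE[e^{cU}1_{U>0}]\le Cn'h^d\min\{1,\omega^2/s^2\}=C\mu .
\]
By \eqref{eq:mu} we can choose $a=C\log(AK)$ with $\mu e^{-ca}\le\min\{\mu,\nu\}$. Applying \eqref{eq:chernoff} to $c(U-a)_+$ gives
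\[
\textstyle\sum_i(U_i-a)_+\le C(\min\{\mu,\nu\}+t)\le C\min\{N,\nu\}.
\]
So the mean of any $\min\{N,\nu\}$ of the $U_i$ is at most $a+C$, and
\begin{equation}\label{eq:F0}
F(0)\le\sigma^2+C\omega^2\log(AK).
\end{equation}

\subsection{Bounding the objective away from the Taylor polynomial}
We claim that, for $A$ and $K$ above fixed constants, simultaneously for all $g$ with $\sup_B|g|=\gamma$,
\begin{equation}\label{eq:Fg}
F(g)\ge\sigma^2+cK\omega^2 .
\end{equation}
Let $B_g$ be a ball of the family on which $|g|\ge c\gamma$.

\paragraph{The case $\beta\le s$.}
Here $\omega^2=s\beta$ and $\mu\ge A\nu$, and good samples have $|\xi|^2\ge\sigma^2/2$. Fix $g$ and $u^*\in B_g$. Since $g(u^*)\in H^\perp$, \eqref{eq:frame} gives $|P_{N_p}g(u^*)|\ge c\gamma$. By Lemma \ref{lem:law}(iii), with conditional $\QQ$-probability at least $3/32-2/40>0$ we have
\[
\sqrt m\ip{\theta,g(u^*)}\le-c\gamma,\qquad Y\le Y_0,\qquad Y_g\le Y_0 .
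\]
If also $\Delta\le\omega^2/2$, the sample is good, and \eqref{eq:goodlabel} gives $|\ip{\xi,g(u)-g(u^*)}|\le\kappa Y_0^2s\gamma$. So for small $\kappa$, the event
\[
\mathcal A_g=\{\ip{\xi,g(u)}\le-c_2s\gamma\}
\]
has probability at least $c$, conditionally on the sample being good.

The label $u$ does not depend on $g$, so $\ip{\xi,g(u)}$ is linear in $g$. The events $\mathcal A_g$ therefore form a class of VC dimension at most $Cm$. Given which samples are good, these samples are i.i.d., and there are at least $c\mu\ge cA\nu$ of them. For large $A$, \eqref{eq:vc} shows that every $\mathcal A_g$ contains at least $\nu$ good samples. By \eqref{eq:low}, each of these has $\ell_g-\sigma^2\ge(c_2K-C)\omega^2$. This proves \eqref{eq:Fg}.

\paragraph{The case $\beta>s$.}
Here $\omega=\beta$, $\mu=n'h^d$ and $s^2\nu\le\mu\beta^2$. All sums below are over the retained samples. By \eqref{eq:S}, Lemma \ref{lem:law}(i), \eqref{eq:chernoff} and \eqref{eq:net},
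\[
N\le\sum Y_i^2\le C\mu,\qquad\sum\Delta_i\le C\mu\beta^2,\qquad\sup_{|v|=1}\sum\ip{\xi_i,v}^2\le Cs^2(\mu+\nu)\le C\mu\beta^2 .
\]
Expanding $g$ in monomials and using the Cauchy--Schwarz inequality gives $\sum|\ip{\xi_i,g(u_i)}|\le C\mu\beta\gamma$. By \eqref{eq:goodlabel}, the good samples with $u^*\in B_g$ have $|g(u)|\ge c\gamma$. Hence $\sum|g(u_i)|^2\ge c\mu\gamma^2$. The mean of the largest squared residuals is at least the mean of all of them, so \eqref{eq:low} gives
\[
F(g)-\sigma^2\ge\frac\mu N\,(cK^2-CK-C)\beta^2 .
\]
This proves \eqref{eq:Fg} for large $K$.

\subsection{Conclusion of the proof}
With $A$ fixed, take $K$ so large that the bound in \eqref{eq:Fg} exceeds the bound in \eqref{eq:F0}, and that $|R|\le K\beta/2$. Since $F$ is convex, it attains its minimum, and every minimizer has $\sup_B|g|<K\beta/2$. Hence $\sup_B|\pi'-f|\le K\beta$.

It remains to check $\bar\sigma'$. A good sample has $|\xi|\ge\sigma-\beta$, so its residual at $\pi'$ is at least $\sigma-(K+1)\beta$. By \eqref{eq:label}, every retained sample has residual at most $2\sigma+(K+1)\beta$. Thus $\sigma\le\bar\sigma'\le2\sigma+4K\beta$. \qed

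\end{document}
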